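\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumitem}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dgh}{d_{\mathrm{GH}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{\textbf{Gromov-Hausdorff-optimal correspondences between spheres of nonconsecutive dimensions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\zeta_n=\arccos\left(\frac{-1}{n+1}\right)$. We prove that the Gromov-Hausdorff distance between the round spheres $\Sp^n$ and $\Sp^{n+k}$ is exactly $\frac12\zeta_n$ whenever $1\le k\le cn/\log n$, where $c>0$ is an absolute constant. For $n\ge2$ this equality was known only when $k=1$, and it is false when $k\geq 99n$. For $k$ up to a constant multiple of $n$ we determine the distance with an error of $\varepsilon/n$, and we determine the Vietoris-Rips lower bound exactly.
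\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns the Gromov-Hausdorff (GH) distance between unit spheres $\Sp^n\subseteq\R^{n+1}$ with their geodesic metrics. A \emph{correspondence} between metric spaces $X$ and $Y$ is a set $R\subseteq X\times Y$ that projects onto both factors. Its \emph{distortion} is
\[
\operatorname{dis}(R):=\sup\{|d_X(x,x')-d_Y(y,y')|:(x,y),(x',y')\in R\},
\]
and $2\dgh(X,Y)$ is the infimum of the distortions of all correspondences \cite[Theorem 7.3.25]{BBI}.

Lim, M\'emoli and Smith \cite[Theorem B]{LMS} proved that
\begin{equation}\label{lower}
2\dgh(\Sp^n,\Sp^{n+k})\ge\zeta_n:=\arccos\left(\frac{-1}{n+1}\right)\qquad\text{for all }n,k\ge1.
\end{equation}
They conjectured equality for $k=1$ and proved it for $n=1,2$. Rodr\'iguez Mart\'in \cite{RM} settled the case $n=3$, and Kim, Lim and M\'emoli recently settled all cases.

\begin{theorem}[{\cite[Theorem A]{KLM}}]
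For all $n\ge1$, $\dgh(\Sp^n,\Sp^{n+1})=\frac12\zeta_n$.
\end{theorem}

Much less is known for $k\ge2$. The distances from $\Sp^1$ to all spheres were found by Harrison and Jeffs \cite{HJ} (see also \cite{RM}), but to our knowledge no exact value was known with $n,k\ge2$. By taking joins of correspondences, \cite{KLM} shows that $\dgh(\Sp^n,\Sp^{n+k})\to\frac\pi4$ when $k=o(n)$; that method leaves an error of order $k/n$. In the other direction, Lim, M\'emoli and Wang \cite[Main Theorem (II)]{LMW1} proved that for $N>n$,
\[
\dgh(\Sp^n,\Sp^N)\ge\frac\pi2-\sqrt{\frac nN}\left(\frac\pi2+\sqrt{\log\frac{eN}{n}}\right).
\]
For $N\ge100n$ the right hand side exceeds $\frac\pi3\ge\frac12\zeta_n$, so equality in \eqref{lower} requires $k<99n$. Our main result reaches this limit up to a logarithmic factor.

\begin{theorem}\label{exact}
There is an absolute constant $c>0$ such that, for $n\ge2$ and $1\le k\le cn/\log n$,
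\[
\dgh(\Sp^n,\Sp^{n+k})=\tfrac12\zeta_n.
\]
\end{theorem}

In particular, for each fixed $k$ the bound \eqref{lower} is an equality for all large $n$. We also prove two results without the logarithm. For the first one, note that $\frac12\zeta_n=\frac\pi4+\frac1{2n}+O(n^{-2})$.

\begin{theorem}\label{linear}
For each $\varepsilon>0$ there is $c_\varepsilon>0$ such that, for $1\le k\le c_\varepsilon n$,
\[
\tfrac12\zeta_n\le\dgh(\Sp^n,\Sp^{n+k})\le\tfrac12\zeta_n+\frac\varepsilon n.
\]
\end{theorem}

The second one concerns the infimum $c_{n,N}$ of the scales at which the Vietoris-Rips complex of $\Sp^n$ receives a continuous odd map from $\Sp^N$. Adams et al.\ \cite{Polymath} proved that $\zeta_n\le c_{n,N}\le2\dgh(\Sp^n,\Sp^N)$ for $N>n$, and that $c_{n,n+2}=\zeta_n$. Lim, M\'emoli and Wang \cite{LMW2} proved that $c_{n,n+k}=\zeta_n$ for $k$ up to $2\log_2n+O(1)$.

\begin{theorem}\label{coindex}
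There is an absolute constant $c>0$ such that $c_{n,n+k}=\zeta_n$ for $1\le k\le cn$.
\end{theorem}

The linear order is optimal in both results (for the second, see Remark \ref{height}). We have not been able to decide whether the logarithm in Theorem \ref{exact} is necessary.

\begin{question}\label{Q}
Is there $c>0$ such that $\dgh(\Sp^n,\Sp^{n+k})=\frac12\zeta_n$ for all $1\le k\le cn$?
\end{question}

Our constants are very small, so we obtain no new values in low dimensions. For example, we do not determine $\dgh(\Sp^2,\Sp^4)$.

\subsubsection*{Structure of the paper}
Section \ref{prelim} fixes notation and defines \emph{systems of simplices}. Section \ref{transfer} turns a system into a correspondence. Section \ref{seclinear} constructs a simple system and proves Theorem \ref{linear}. Section \ref{secexact}, which does not use Section \ref{seclinear}, constructs a more delicate one and proves Theorems \ref{exact} and \ref{coindex}. Two probabilistic lemmas are left to Appendix \ref{app}.

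\subsubsection*{Main ideas}
The correspondences of \cite{LMS,RM,KLM} relate the north pole of $\Sp^{n+1}$ to the vertices of a regular simplex. In $\Sp^{n+k}$ the two poles become a sphere $\Sp^{k-1}$, so one would like a family of regular simplices with $\Delta(-v)=-\Delta(v)$ for $v\in\Sp^{k-1}$. With $n+2$ vertices, continuous families of this kind exist only for $k\le2\log_2n+O(1)$ \cite[Theorem B]{LMW2}.

We avoid this obstruction by parametrizing the simplices by the solutions $(v,z)$ of an equation $G(v,z)=0$. In effect we attach handles to $\Sp^{k-1}$, which helps because the space of simplices has a perfect fundamental group. This step is suggested by Quillen's plus construction and the Barratt-Priddy-Quillen theorem \cite{BP}, although we use neither.

The resulting family has a Lipschitz constant $L$ polynomial in $n$. We make it vary slowly at the cost of $O(k\log L)$ dimensions, adapting a construction of Hirsch, Papadimitriou and Vavasis \cite{HPV} and its Euclidean version by Rubinstein \cite{Ru}. This cost is the source of the logarithm.

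Near $\Sp^{k-1}$ our correspondence moves a vertex slightly along a chord, as in \cite{RM,KLM}. Far from $\Sp^{k-1}$ one must avoid two points that each lie opposite to the vertex chosen by the other. This is the configuration that defeats the map of \cite{RM} for $n\ge7$, and we exclude it by means of a tournament.

\section{Notation and preliminaries}\label{prelim}

We put $D=n+1$ and $V=\R^D$, and regard $\Sp^n\subseteq V$ as a subsphere of $\Sp^{n+k}\subseteq V\times\R^k$. Geodesic distance is denoted by $d$, the Euclidean norm by $|\cdot|$, and the operator norm by $\|\cdot\|$. The letters $C,c$ denote positive absolute constants that may change from line to line. In each theorem $k\geq1$, so by decreasing the constant in its statement we may assume that $n$ is large.

The following lemma rests on the same symmetry as the helmet trick \cite[Lemma 5.5]{LMS}.

\begin{lemma}\label{onesided}
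Let $0<\delta\le\frac13$ and $\zeta=\arccos(-\delta)$, and let $R\subseteq\Sp^{n+k}\times\Sp^n$ satisfy $-R=R$. Suppose that any $(x,y),(x',y')\in R$ with $\theta:=d(x,x')<\frac\pi2$ satisfy one of the following:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\ip y{y'}\ge-\sin\theta$, that is, $d(y,y')\le\theta+\frac\pi2$;
\item $\ip y{y'}\ge-\delta-\frac13|x-x'|$.
\end{enumerate}
Then $\operatorname{dis}(R)\le\zeta$.
\end{lemma}

\begin{proof}
For $\theta<\frac\pi2$ we have $\cos\theta\ge1-\sin\theta$ and $|x-x'|\le\sqrt2\sin\theta$, so
\[
\cos(\theta+\zeta)\le-\delta-(\sqrt{1-\delta^2}-\delta)\sin\theta\le-\delta-\tfrac13|x-x'|.
\]
Thus (a) and (b) each imply $d(y,y')\le\theta+\zeta$, an inequality that is trivial for $\theta\ge\frac\pi2$. Applying it to $(x,y)$ and $(-x',-y')$ gives $\theta\le d(y,y')+\zeta$.
\end{proof}

For $3\le h\le D$, an \emph{$h$-simplex} is a set of $h+1$ unit vectors of $V$, called vertices, whose mutual inner products are $-1/h$. The vertices add up to $0$, so every vector has nonnegative inner product with one of them. A family of simplices $\Delta(\xi)$ is \emph{odd} if $\Delta(-\xi)=-\Delta(\xi)$. Lipschitz constants of families refer to the Euclidean Hausdorff distance.

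\begin{definition}\label{system}
Let $L\ge2$ and $t\ge0$. An \emph{$L$-system of $h$-simplices with $t$ equations} consists of an odd $L$-Lipschitz map $G:\R^k\times\R^t\to\R^t$ with $|G(v,z)-z|\le L$, and an odd $L$-Lipschitz family $\Delta$ of $h$-simplices on
\[
Y:=\{(v,z):0.9\le|v|\le1.1,\ |G(v,z)|\le1\}.
\]
The system is \emph{$(\mu,m)$-incoherent} if $mk\le D$ and:
\begin{enumerate}[label=(I\arabic*)]
\item $\ip p{p'}\ge-\mu$ whenever $p\in\Delta(v,z)$, $p'\in\Delta(v',z')$ and $\ip v{v'}\ge-\frac34$;
\item $|Pp|\le\mu$ for every vertex $p$, where $P$ is the projection to the first $mk$ coordinates.
\end{enumerate}
\end{definition}

We will use these standard results.
\begin{itemize}
\item \emph{Kirszbraun} \cite[Chapter 1]{BL}. A Lipschitz map from a subset of a Hilbert space to a Hilbert space extends to the whole space with the same constant.
\item \emph{Johnson-Lindenstrauss} \cite{JL}. If $D\ge C\log N$, any $N$ points of a Hilbert space admit a linear map to $\R^D$ that multiplies their distances by factors in $[\frac12,1]$.
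\item \emph{Erd\H os} \cite{Er}. For each $s$ there is a finite tournament in which, for every set of at most $s$ vertices, some vertex outside the set beats all its members.
\item \emph{Concentration} \cite{Le}. A $\lambda$-Lipschitz function of a standard Gaussian vector deviates from its mean by more than $s$ with probability at most $2e^{-s^2/2\lambda^2}$. On $\Sp^{D-1}$, and on $SO(D)$ with the Hilbert-Schmidt metric, the bound is $2e^{-cDs^2/\lambda^2}$.
\item \emph{Singular values} \cite[Theorem II.13]{DS}. For $a\ge b$, those of a standard Gaussian $a\times b$ matrix lie in $[\sqrt a-\sqrt b-s,\sqrt a+\sqrt b+s]$ with probability at least $1-2e^{-s^2/2}$.
\item \emph{Nets}. A subset of a ball of radius $r$ in $\R^\nu$ contains an $s$-net with at most $(1+2r/s)^\nu$ points.
\end{itemize}
In particular, if $mk\le\mu^2D/16$ and $X\in V$ is a random vector with $|X|\le1$ and rotation invariant law, then
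\begin{equation}\label{proj}
\Pr(|PX|>\mu/2)\le2e^{-c\mu^2D}.
\end{equation}

\section{From systems of simplices to correspondences}\label{transfer}

In this section we prove the following theorem.

\begin{theorem}\label{thmtransfer}
There are absolute constants $\mu,m,C_0$ with the following property. If there is a $(\mu,m)$-incoherent $L$-system of $h$-simplices with $t$ equations, and $C_0(k+t)\log L\le n$, then
\[
2\dgh(\Sp^n,\Sp^{n+k})\le\arccos(-1/h).
\]
\end{theorem}

\subsection{Slowing down a system}

\begin{prop}\label{slow}
There is an absolute constant $K\ge250$ with the following property. Let $G,Y,L$ be as in Definition \ref{system}, let $\Lambda\ge L$, and suppose $D\ge K(k+t)\log\Lambda$. Then there is an odd $K$-Lipschitz map $\Phi:\Sp^{k-1}\times V\to V$, with $|\Phi|\le1$ and $\Phi(v,u)=0$ for $|u|\ge3$, and an odd map
\[
\Pi:Z\to Y,\qquad Z:=\{(v,u):|u-\Phi(v,u)|\le1/K\},
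\]
which changes the $\R^k$-coordinate by at most $0.1$ and satisfies
\[
|\Pi(\omega)-\Pi(\omega')|\le6|\omega-\omega'|/\Lambda\qquad\text{whenever }|\omega-\omega'|\le1/K.
\]
\end{prop}

\begin{proof}
\textbf{Step 1: a fixed point problem on a large ball.}
Let $\nu=k+t$, and let $B\subseteq\R^\nu$ be the closed ball of radius $2\Lambda^2$ about $0$. For $v\in\Sp^{k-1}$ and $a=\Lambda(\hat v,\hat z)\in B$, put
\[
E_v(a)=(\hat v-v,G(\hat v,\hat z)),\qquad T_v(a)=a-\frac{E_v(a)}{\max(1,|E_v(a)|)},\qquad S(a)=a-\frac a{\max(1,|a|)}.
\]
The point $T_v(a)$ lies on the segment from $a$ to $a-\Lambda E_v(a)$, and the latter point has norm at most $\Lambda(1+L)$. So $T_v$ maps $B$ to $B$, as does $S$. Both maps are $3$-Lipschitz in $a$, $T$ is $1$-Lipschitz in $v$, and $T_{-v}(-a)=-T_v(a)$. Moreover,
\begin{equation}\label{approxT}
|T_v(a)-a|\le0.1\quad\Longrightarrow\quad a/\Lambda\in Y\text{ and }|\hat v-v|\le0.1.
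\end{equation}

\textbf{Step 2: passing to the unit ball of a Hilbert space.}
Let $\mathcal H=L^2(\R^\nu)$, and let $\psi(a)$ be the function $\xi\mapsto(2/\pi)^{\nu/4}e^{-|\xi-a|^2}$. Then $\ip{\psi(a)}{\psi(a')}=e^{-|a-a'|^2/2}$, and $\psi(-a)=\iota\psi(a)$, where $\iota$ is the involution induced by $\xi\mapsto-\xi$. Along a unit speed line, the first two derivatives of $\psi$ have norms $1$ and $\sqrt3$. Also,
\begin{equation}\label{colip}
|a-a'|\le\sqrt2\,|\psi(a)-\psi(a')|\qquad\text{if }|\psi(a)-\psi(a')|\le1.
\end{equation}

Let $r(\varphi)$ be the distance from $\varphi\in\mathcal H$ to the compact set $\psi(B)$. Suppose that $r(\varphi),r(\varphi')\le\frac1{16}$ and $|\varphi-\varphi'|\le\frac12$, and let $\psi(a),\psi(a')$ be nearest points to $\varphi,\varphi'$. As $B$ is convex, the first order condition at $a$ and Taylor's formula give
\[
\ip{\varphi-\psi(a)}{\psi(a')-\psi(a)}\le\tfrac1{16}|a-a'|^2.
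\]
Add the symmetric inequality and use \eqref{colip}. With $b=|\psi(a)-\psi(a')|\le1$, we get $b^2\le b|\varphi-\varphi'|+\frac14b^2$, and therefore
\begin{equation}\label{nearest}
|a-a'|\le2|\varphi-\varphi'|.
\end{equation}
So $a=a(\varphi)$ is unique and locally $2$-Lipschitz where $r\le\frac1{16}$. With $\rho=\frac1{50}$, $r=r(\varphi)$ and $a=a(\varphi)$, define
\[
\Psi_v(\varphi)=\begin{cases}
\psi(T_v(a))&r\le\rho,\\
\psi\big((2-r/\rho)T_v(a)+(r/\rho-1)S(a)\big)&\rho\le r\le2\rho,\\
(3-r/\rho)\psi(S(a))+(r/\rho-2)\psi(0)&2\rho\le r\le3\rho,\\
\psi(0)&r\ge3\rho.
\end{cases}
\]
Since $|T_v(a)-S(a)|\le2$, this map is $C$-Lipschitz in $(v,\varphi)$. It satisfies $\Psi_{-v}\iota=\iota\Psi_v$. We claim that
\begin{equation}\label{approxPsi}
|\Psi_v(\varphi)-\varphi|\le\rho\quad\Longrightarrow\quad r\le\rho\text{ and }|T_v(a)-a|\le0.1.
\end{equation}
If $\Psi_v(\varphi)\in\psi(B)$, then $r\le\rho$. Hence $|\psi(T_v(a))-\psi(a)|\le2\rho$, and \eqref{colip} applies. Otherwise we are in the third case with $S(a)\ne0$. Then $S(a)$ and $0$ are both at distance at least $1$ from $a$, so $\ip{\Psi_v(\varphi)}{\psi(a)}\le e^{-1/2}$. This contradicts $|\Psi_v(\varphi)-\psi(a)|\le4\rho$, and proves the claim.

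\textbf{Step 3: making the map odd and reducing the dimension.}
Let $\varphi_\pm=\frac12(\varphi\pm\iota\varphi)$, and define linear isometric embeddings
\[
J_v:\mathcal H\to\mathcal H':=\mathcal H\oplus(\mathcal H\otimes\R^k),\qquad J_v\varphi=(\varphi_-,\varphi_+\otimes v).
\]
They satisfy $J_{-v}\iota=-J_v$ and $\|J_v-J_{v'}\|\le|v-v'|$. All values $J_v\Psi_v(\varphi)$ lie in the set
\[
W=\{J_v(\lambda\psi(a)+(1-\lambda)\psi(0)):v\in\Sp^{k-1},\ a\in B,\ 0\le\lambda\le1\},
\]
which is symmetric and contained in the unit ball. It contains a symmetric $\frac\rho5$-net $\mathcal N$ with $\log|\mathcal N|\le C\nu\log\Lambda$.

If $K$ is large, the Johnson-Lindenstrauss lemma maps $\mathcal N$ into $V$. Extend this map and its inverse by Kirszbraun's theorem and take odd parts. Then compose the second map with the projection to the unit ball. We obtain an odd $1$-Lipschitz map $\alpha:\mathcal H'\to V$ and an odd $2$-Lipschitz map $\beta:V\to\mathcal H'$, with $|\beta|\le1$, such that $\beta\alpha$ is the identity on $\mathcal N$. Thus $|\beta\alpha(w)-w|\le\frac35\rho$ on $W$.

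Let $\chi:\R\to[0,1]$ be the even function that is $1$ on $[0,2]$, $0$ on $[3,\infty)$ and affine on $[2,3]$. Put
\[
\varphi(v,u)=J_v^*\beta(u),\qquad\Phi(v,u)=\chi(|u|)\,\alpha\big(J_v\Psi_v(\varphi(v,u))\big).
\]
The map $\varphi$ is $3$-Lipschitz, and $\varphi(-v,-u)=\iota\varphi(v,u)$. So $\Phi$ is odd, $C$-Lipschitz and bounded by $1$.

If $|u-\Phi(v,u)|\le\frac\rho5=\frac1{250}$, then $\chi(|u|)=1$ and $|\beta(u)-J_v\Psi_v(\varphi)|\le\rho$. Applying $J_v^*$ gives $|\varphi-\Psi_v(\varphi)|\le\rho$. By \eqref{approxPsi}, \eqref{approxT} and \eqref{nearest}, the map $\Pi(v,u)=a(\varphi(v,u))/\Lambda$ has the required properties.
\end{proof}

\subsection{The correspondence}

Fix the absolute constants
\[
\sigma=10^{-2},\qquad\epsilon=\sigma^2/K,\qquad\eta=\epsilon/K,\qquad\mu=\epsilon^2\eta^2.
\]
Fix also a tournament on $\{1,\dots,m\}$ given by Erd\H os's theorem for sets of at most $\sigma^{-2}$ vertices.

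Given a system as in Theorem \ref{thmtransfer}, let $\delta=1/h$ and apply Proposition \ref{slow} with $\Lambda=6L/\mu$. This is possible if $C_0$ is large. For the rest of the section we write $\Delta(\omega)$ for $\Delta(\Pi(\omega))$. If $\omega=(v,u)$ and $\omega'=(v',u')$ are in $Z$, $p\in\Delta(\omega)$ and $p'\in\Delta(\omega')$, then
\begin{align}
\ip p{p'}&\ge-\delta-\mu|\omega-\omega'|&&\text{if }|\omega-\omega'|\le1/K,\label{near}\\
\ip p{p'}&\ge-\mu&&\text{if }\ip v{v'}\ge-\tfrac12.\label{far}
\end{align}
The first holds because $p'$ is within $\mu|\omega-\omega'|$ of a vertex of $\Delta(\omega)$. The second follows from (I1). By Brouwer's theorem, every $v\in\Sp^{k-1}$ is the first coordinate of a point of $Z$.

Write the points of $\Sp^{n+k}$ as $x=(u,sv)$, with $u\in V$, $s\ge0$ and $v\in\Sp^{k-1}$; when $s=0$, any $v$ is allowed. The relation $R$ consists of three kinds of pairs $(x,y)$, and we include all permitted choices.

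\paragraph{Inner pairs.} Suppose $|u|\le\frac12$. Let
\[
\omega(x)=(v,u/\epsilon),\qquad F(x)=u-\epsilon\Phi(\omega(x)).
\]
Since $s^2\ge\frac34$, the map $\omega$ is $\epsilon^{-1}$-Lipschitz and $F$ is $2K$-Lipschitz. We have $|F|\le1$, and $F(x)=u$ for $|u|\ge3\epsilon$. Also, $\omega(x)\in Z$ if and only if $|F(x)|\le\eta$.

If $\omega(x)\in Z$, take the simplex $\Delta(\omega(x))$. Otherwise take the simplex at any point of $Z$ with first coordinate $v$. Choose a vertex $p$ of it with $\ip p{F(x)}\ge0$, and put
\[
y=\frac{p+\epsilon F(x)}{|p+\epsilon F(x)|}.
\]
The denominator is at least $1$. Considering the cases $|u|\ge3\epsilon$ and $|u|<3\epsilon$ for the second inequality, we get
\begin{equation}\label{inner}
|y-p|\le\epsilon,\qquad\ip yu\ge-3\epsilon.
\end{equation}

\paragraph{Outer pairs.} Suppose $|u|\ge\frac12$. Divide the first $mk$ coordinates of $V$ into $m$ blocks, with inclusions $Q_j:\R^k\to V$, and let $u_j=Q_j^Tu$. The set $H(u)=\{j:|u_j|>\sigma\}$ has at most $\sigma^{-2}$ elements. Choose $j\notin H(u)$ that beats all of $H(u)$, and put
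\[
y=(1-\sigma^2)u^\circ+rQ_jv,\qquad u^\circ=u-Q_ju_j,
\]
where $r\ge s$ is determined by $|y|=1$.

Let $I_j$ be the isometry of $V\times\R^k$ that exchanges the $j$-th block with $\R^k$. Then $I_jy=((1-\sigma^2)u^\circ,rv)$, so
\[
|I_jy-x|^2\le(\sigma^4+\sigma^2)+(r^2-s^2)\le4\sigma^2.
\]
Also $\ip yu\ge(1-\sigma^2)(\frac14-\sigma^2)-\sigma$. Together with (I2), this gives, for every vertex $p$,
\begin{equation}\label{outer}
d(I_jy,x)\le\pi\sigma,\qquad\ip yx=\ip yu\ge\tfrac15,\qquad\ip py\ge(1-\sigma^2)\ip pu-2\mu.
\end{equation}

\paragraph{Equatorial pairs.} Let $y\in\Sp^n$. If $|y-p|\le\frac14$ for some vertex $p$ of some simplex $\Delta(v_0,u_0)$, put $x=(\sqrt{1-\sigma^2}\,y,\sigma v_0)$. If there is no such vertex, put $x=(y,0)$ and $v_0=0$. In both cases $d(x,y)\le\pi\sigma$.

\medskip
Inner and outer pairs cover $\Sp^{n+k}$, and equatorial pairs cover $\Sp^n$. So $R$ is a correspondence, and $-R=R$ by construction.

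\subsection{Proof that $R$ has distortion at most $\arccos(-\delta)$}

Let $(x,y),(x',y')\in R$ with $\theta=d(x,x')<\frac\pi2$. We check (a) or (b) of Lemma \ref{onesided}. We will use that $\arccos\frac15+2\pi\sigma<\frac\pi2$.

\subsubsection*{Two inner pairs}
From $0<\ip x{x'}\le\frac14+ss'\ip v{v'}$ we get $\ip v{v'}>-\frac13$, so \eqref{far} applies. Write $F=F(x)$, $F'=F(x')$ and $M=\max(|F|,|F'|)$. The products $\ip p{F'}$ and $\ip{p'}F$ are at least $-|F-F'|$, and $\ip F{F'}\ge M^2-|F-F'|$. As $6K\epsilon\le\frac16$,
\[
\ip{p+\epsilon F}{p'+\epsilon F'}\ge\ip p{p'}+\epsilon^2M^2-\tfrac16|x-x'|.
\]
Both vectors on the left have norm at least $1$. So (b) follows once we show that
\[
\ip p{p'}+\epsilon^2M^2\ge-\delta-\tfrac16|x-x'|.
\]
If $M>\eta$ or $|x-x'|>\eta$, this follows from \eqref{far}, since $\mu=\epsilon^2\eta^2\le\eta/6$. Otherwise $\omega(x)$ and $\omega(x')$ lie in $Z$, at distance at most $|x-x'|/\epsilon\le1/K$. Then it follows from \eqref{near}, since $\mu/\epsilon\le\frac16$.

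\subsubsection*{An inner pair $(x,y)$ and an outer pair $(x',y')$}
Suppose first that $|u|\ge3\epsilon$. Then $F(x)=u$, so $d(p,x)\le\frac\pi2$ and $\ip p{u'}\ge-\sin\theta$. By \eqref{outer} we have $\ip u{y'}\ge\frac15-\sqrt2\sin\theta$, and
\[
\ip{p+\epsilon u}{y'}\ge-(1-\sigma^2+\sqrt2\epsilon)\sin\theta+\tfrac\epsilon5-2\mu\ge-\sin\theta.
\]
This gives (a).

Now suppose that $|u|<3\epsilon$. As $|x'-(\cos\theta)x|=\sin\theta$, we have $|u'|\le\sin\theta+3\epsilon$. By \eqref{inner}, \eqref{outer} and $|u'|\ge\frac12$,
\[
\ip y{y'}\ge-|u'|+\tfrac12\sigma^2-2\mu-\epsilon\ge-|u'|+3\epsilon\ge-\sin\theta.
\]

\subsubsection*{Two outer pairs}
Let $j,j'$ be the chosen blocks. If $j=j'$, then $d(y,y')=d(I_jy,I_jy')\le\theta+2\pi\sigma$.

If $j\ne j'$, we cannot have both $j'\in H(u)$ and $j\in H(u')$, for then $j$ and $j'$ would beat each other. Say $j'\notin H(u)$. The $j'$-th block of $y$ then has norm at most $\sigma$, so $d(I_{j'}y,y)\le\pi\sigma$. Hence
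\begin{align*}
d(y,y')=d(I_{j'}y,I_{j'}y')&\le d(I_{j'}y,y)+d(y,x)+\theta+d(x',I_{j'}y')\\
&\le\theta+\arccos\tfrac15+2\pi\sigma.
\end{align*}
In both cases (a) holds.

\subsubsection*{An equatorial pair $(x,y)$ and any pair $(x',y')$}
If $(x',y')$ is outer or equatorial, then $d(y,y')\le\pi\sigma+\theta+\arccos\frac15$, which gives (a).

Suppose it is inner, with vertex $p'$. We may assume $\ip y{y'}<0$. With $b=\sqrt{1-\ip y{y'}^2}$, condition (a) says that $\cos\theta\le b$. Decomposing $y$ along $y'$ and its orthogonal complement, \eqref{inner} gives $\ip y{u'}\le3\epsilon+\frac b2$. Thus
\[
\cos\theta\le3\epsilon+\tfrac b2+\sigma s'\ip{v_0}{v'}.
\]
If $b\ge0.1$, this is at most $b$. If $b<0.1$, then $|y+p'|\le\sqrt2b+\epsilon<\frac14$. Since $-p'$ is a vertex, the point $x$ was defined using some vertex $p$, and $|p+p'|\le\frac12$. By \eqref{far}, $\ip{v_0}{v'}<-\frac12$. Therefore $\cos\theta\le3\epsilon+\frac b2-\frac\sigma4\le b$.

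This completes the proof of Theorem \ref{thmtransfer}. From now on $\mu$ and $m$ are the constants of that theorem.

\section{Distance from $\Sp^n$ to $\Sp^{n+k}$ when $k\le c_\varepsilon n$}\label{seclinear}

If we give up a small fraction of the vertices, no equations are needed and $L$ can be bounded.

\begin{proof}[Proof of Theorem \ref{linear}]
Assume $\varepsilon<1$. In this proof $c',C'$ denote positive constants depending only on $\varepsilon$. Fix an odd integer $r$ with $0.95^r\le\mu/4$. Let $h=D_0<\dots<D_r=D$ be spaced by $\lfloor\varepsilon D/2r\rfloor$, so that $h\ge(1-\frac\varepsilon2)D$. For $v\in\R^k$ and $1\le i\le r$, let
\[
A_i(v)=D^{-1/2}\sum_{l=1}^kv_l\Gamma_{il},
\]
where the $\Gamma_{il}$ are independent standard Gaussian $D_i\times D_{i-1}$ matrices.

Put $s_0=\varepsilon/(32r)$. For a fixed unit vector $v$, the singular values of $A_i(v)$ lie in $[2s_0,3]$ with probability at least $1-2e^{-c'D}$. Apply this on an $\frac{s_0}6$-net of $\Sp^{k-1}$ and use linearity in $v$. If $c_\varepsilon$ is small, then with probability at least $\frac12$ the singular values of all the $A_i(v)$, $v\in\Sp^{k-1}$, lie in $[s_0,4]$. Call this event $\mathcal E$.

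Let $f(A)$ be obtained from $A$ by replacing each singular value $s$ by $\min(1,s/s_0)$. This is the Hilbert-Schmidt projection of $A/s_0$ to the unit ball of the operator norm, so $f$ is odd and $s_0^{-1}$-Lipschitz for the Hilbert-Schmidt norm. Define the odd map
\[
U(v)=f(A_r(v))\cdots f(A_1(v)),\qquad v\in\Sp^{k-1}.
\]
On $\mathcal E$, each factor has the form $A(A^TA)^{-1/2}$, so $U(v):\R^h\to V$ is an isometric embedding. Expanding $(A^TA)^{-1/2}$ in powers of $I-A^TA/16$ shows that, on $\mathcal E$, $U$ is $C'$-Lipschitz for the operator norm.

Fix unit vectors $v,v'$ and let $s=\ip v{v'}$. By orthogonal invariance,
\[
\mathbb E\,f(A_i(v))^Tf(A_i(v'))=\kappa_iI
\]
for a scalar $\kappa_i$. The Hermite expansion of the odd function $f$ gives $\kappa_i=\sum_{j\text{ odd}}a_{ij}s^j$, with $a_{ij}\ge0$ and $\sum_ja_{ij}\le1$. By independence, $\mathbb E\,U(v)^TU(v')=\kappa I$, where $|\kappa|\le|s|^r$, and $\kappa\ge0$ if $s\ge0$.

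Let $\Delta_0\subseteq\R^h$ be an $h$-simplex and $p,p'\in\Delta_0$. If $s\ge-0.95$, the mean of $\ip{U(v)p}{U(v')p'}$ is therefore at least $-\mu/4$. This inner product is a $C'D^{-1/2}$-Lipschitz function of the Gaussian entries, so it is less than $-\mu/2$ with probability at most $2e^{-c'D}$. Also, \eqref{proj} applies to $U(v)p$.

Take a union bound over $p,p'$ and over $v,v'$ in a net of mesh $c'$, which has at most $e^{C'k}$ points. For small $c_\varepsilon$ there is an outcome in $\mathcal E$ at which none of these failures occurs. Note that $\ip v{v'}\ge-\frac34$ and $|v|,|v'|\ge0.9$ imply $\ip{v/|v|}{v'/|v'|}>-0.93$. So, by the Lipschitz bound, $\Delta(v)=U(v/|v|)\Delta_0$ is a $(\mu,m)$-incoherent $C'$-system with $t=0$.

After decreasing $c_\varepsilon$ again, Theorem \ref{thmtransfer} gives
\[
2\dgh(\Sp^n,\Sp^{n+k})\le\arccos(-1/h)\le\zeta_n+2\left(\frac1h-\frac1D\right)\le\zeta_n+\frac{2\varepsilon}n.
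\]
The lower bound is \eqref{lower}.
\end{proof}

\section{Distance from $\Sp^n$ to $\Sp^{n+k}$ when $k\le cn/\log n$}\label{secexact}

For the exact value we need $h=D$. Most of this section is devoted to the following statement.

\begin{prop}\label{full}
If $1\le k\le cn$, there is an $n^C$-system of $D$-simplices with $t\le\min(Ck,n)$ equations.
\end{prop}

An unordered orthonormal basis of $V$ determines a $D$-simplex. The basis $\{\operatorname{sgn}(\ell_j(v))e_j\}_j$, for linear forms $\ell_j$, is odd in $v$, but it is discontinuous where a form vanishes. We repair each discontinuity using a few auxiliary vectors, and afterwards remove the auxiliary vectors.

\subsection{Changing the sign of one vector}

A \emph{marked basis} of a Euclidean space is a pair $(a,\mathcal B)$, where $a$ is a unit vector and $\mathcal B$ is an unordered orthonormal basis of $a^\perp$. We call $a$ the marked vector and the elements of $\mathcal B$ the unmarked vectors. Let $e,f_1,\dots,f_{12k}$ be orthonormal, and let $\tau$ be the reflection in $e^\perp$. The parameter $b$ below indicates which of the $f_i$ are in use.

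\begin{lemma}\label{gadget}
There is a $C$-Lipschitz function $g:\R^3\to\R$ with $|g(\ell,b,z)-z|\le C$ and $g(-\ell,b,-z)=-g(\ell,b,z)$, and there is a marked basis $B(\ell,b,z)$ of $\operatorname{span}(e,f_1,\dots,f_{12k})$, defined when $|g(\ell,b,z)|<2$ and $0\le b\le12k-6$, such that:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $B(-\ell,b,-z)=\tau B(\ell,b,z)$;
\item if $|\ell|\ge1$, then $B=(\operatorname{sgn}(\ell)e,\{f_1,\dots,f_{12k}\})$;
\item every $f_i$ with $i\notin\{\lfloor b\rfloor+1,\dots,\lfloor b\rfloor+5\}$ is an unmarked vector of $B$;
\item locally, the vectors of $B$ can be enumerated by $C$-Lipschitz functions.
\end{enumerate}
\end{lemma}

\begin{proof}
The marked bases of $\operatorname{span}(e,f_1,\dots,f_5)$ form the connected manifold
\[
X=O(6)/S_5=SO(6)/A_5.
\]
Its fundamental group is the preimage of $A_5$ in $\operatorname{Spin}(6)$, and this group is perfect. Indeed, $A_5$ is perfect. Moreover, $(12)(34)$ and $(13)(24)$ act as half-turns about perpendicular axes of a three-dimensional subspace, so the commutator of their lifts is $-1$.

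As $O(3)/S_2$ is connected, there is a smooth path $\beta:[0,1]\to X$, along which $f_3,f_4,f_5$ are unmarked vectors, with
\[
\beta(0)=\left(f_1,\left\{\tfrac{f_2+e}{\sqrt2},\tfrac{f_2-e}{\sqrt2},f_3,f_4,f_5\right\}\right),\qquad\beta(1)=(e,\{f_1,\dots,f_5\}).
\]
Note that $\tau\beta(0)=\beta(0)$. Let $S_b$, $0\le b\le1$, be a smooth path of rotations fixing $e$, from the identity to the cyclic shift $f_1\mapsto f_2\mapsto\dots\mapsto f_5\mapsto f_1$. Map the boundary of the square $[0,1]^2$ to $X$ by
\[
(\ell,0)\mapsto\beta(\ell),\qquad(\ell,1)\mapsto S_1\beta(\ell),\qquad(0,b)\mapsto S_b\beta(0),\qquad(1,b)\mapsto\beta(1).
\]
This loop is a product of commutators. Hence it extends to a Lipschitz map $\Sigma\to X$, where $\Sigma$ is a compact orientable surface with one boundary component.

Embed $\Sigma$ in $[0,1]^2\times\R$ as the square $[0,1]^2\times\{0\}$ with standard handles attached in its interior. It is then the regular zero set of a smooth function $g$ that equals $z$ outside a compact subset of $(0,1)^2\times\R$. For small $g_0>0$, the set $\{|g|\le g_0\}$ retracts smoothly to $\Sigma$, by a retraction that is vertical near the four walls. Composing with the map $\Sigma\to X$ defines $B$ on this set. After multiplying both $g$ and the coordinate $z$ by $2/g_0$, we may assume $g_0=2$. None of these choices depends on $n$ or $k$.

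For $b\in[i,i+1]$, use the same data at $(\ell,b-i,z)$, with $f_{i+1},\dots,f_{i+5}$ in place of $f_1,\dots,f_5$, and add the remaining $f$'s as unmarked vectors. The definitions agree at integer values of $b$, because $S_1\beta$ is the path $\beta$ with $f_2,f_3$ in the roles of $f_1,f_2$. For $\ell\ge1$, let $g=z$ and define $B$ by (b). For $\ell\le0$, define $g$ and $B$ by the required symmetries. This is consistent at $\ell=0$, where $g=z$ and $B$ is independent of $z$ and fixed by $\tau$.
\end{proof}

\subsection{Proof of Proposition \ref{full}}

Let $\epsilon_0$ and $O\in O(D)$ be given by Lemma \ref{spread}. Put $t=\lceil24k/\epsilon_0\rceil$, which is at most $n$ if $c$ is small. By Lemma \ref{forms}, there are linear forms $\ell_1,\dots,\ell_t$ on $\R^k$, of norm at most $6n^7$, such that for $|v|\ge\frac12$ fewer than $2k$ of them satisfy $|\ell_j(v)|<3$. With the cutoff $\chi$ from the proof of Proposition \ref{slow}, define
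\[
b_j(v)=6\sum_{i<j}\chi(\ell_i(v)),\qquad G(v,z)=\big(g(\ell_j(v),b_j(v),z_j)\big)_{j=1}^t.
\]
The $b_j$ are even. So $G$ is odd and $n^C$-Lipschitz, and $|G(v,z)-z|\le n^C$. We work on the open set $Y'=\{|v|>\frac12,\ |G|<2\}$, where $0\le b_j\le12k-6$.

\subsubsection*{A basis of $V\oplus\R^D$}
Divide the standard basis of $V$ into $\lceil D/t\rceil\le2D/t$ groups of at most $t$ vectors. Give each group its own $12k$ standard basis vectors of an auxiliary space $\R^D$. At most $24kD/t\le\epsilon_0D$ auxiliary vectors are assigned, and we take them to be the first ones.

Consider a group $e_1,e_2,\dots$ with auxiliary vectors $f_1,\dots,f_{12k}$. For each $j$, form the marked basis $B(\ell_j(v),b_j(v),z_j)$ with $e=e_j$. Call $j$ \emph{active} if $|\ell_j(v)|\le1$. If $j<j'$ are active, then $b_{j'}\ge b_j+6$. Near the given point, Lemma \ref{gadget}(c) shows that an active index $j$ affects only the $f_i$ with $\lfloor b_j\rfloor\le i\le\lfloor b_j\rfloor+5$, the floors being taken at the given point. These ranges are disjoint. By (b), the other indices affect no $f_i$ near that point.

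We can therefore perform all these modifications simultaneously, in all groups, keeping the unaffected auxiliary vectors as unmarked vectors. The result is an orthonormal basis of $V\oplus\R^D$. It has $D$ marked vectors, one for each basis vector of $V$, and $D$ unordered unmarked vectors. Write these as the columns of an orthogonal matrix
\[
\begin{pmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{pmatrix},
\]
with the marked vectors in the first $D$ columns and $V$ corresponding to the first $D$ rows. This matrix is defined up to permutations of the last $D$ columns, and it can locally be chosen $n^C$-Lipschitz. By Lemma \ref{gadget}(a), replacing $(v,z)$ by $(-v,-z)$ changes the signs of $M_{11}$ and $M_{12}$ and leaves $M_{21}$ and $M_{22}$ unchanged, up to such a permutation.

\subsubsection*{Removing the auxiliary space}
We have $\|M_{21}\|\le1$ and $M_{21}=P_EM_{21}P_{E'}$. Here $P_E$ is the projection to the first $\lfloor\epsilon_0D\rfloor$ coordinates, and $P_{E'}$ is the projection to the at most $2k\lceil D/t\rceil\le\epsilon_0D$ active coordinates. So $N=O^TM_{21}$ satisfies
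\[
\|N^2\|\le\|P_{E'}O^TP_E\|\le\tfrac12.
\]
Hence $O-M_{21}=O(I-N)$ has the inverse $(I+N)(I-N^2)^{-1}O^T$, of norm at most $4$. We now use the usual feedback formula
\[
U=M_{12}+M_{11}(O-M_{21})^{-1}M_{22}.
\]
This matrix is orthogonal. Indeed, given $a\in\R^D$, let $a'=(O-M_{21})^{-1}M_{22}a$. The block matrix sends $(a',a)$ to $(Ua,Oa')$, so $|Ua|=|a|$.

Permuting the unmarked vectors permutes the columns of $U$. Up to such a permutation, $U(-v,-z)=-U(v,z)$. With $\mathbf 1=(1,\dots,1)$, the $D$-simplex
\[
\Delta_0=\{-D^{-1/2}\mathbf 1\}\cup\left\{\sqrt{1+1/D}\,(e_i-\mathbf 1/D)+D^{-3/2}\mathbf 1:1\le i\le D\right\}
\]
is invariant under permutations of the coordinates. Thus $\Delta(v,z)=U(v,z)\Delta_0$ is a well defined odd family on $Y'$, and it is locally $n^C$-Lipschitz.

Two points of $Y$ at distance at most $n^{-C}$ are joined by a segment in $Y'$, and any two simplices are at Hausdorff distance at most $2$. So $\Delta$ is $n^C$-Lipschitz on $Y$, after increasing $C$. \qed

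\subsection{Making the system incoherent}

\begin{proof}[Proof of Theorem \ref{exact}]
Take the system of Proposition \ref{full}, with constant $L=n^C$. We may assume $\nu=k+t\le n$. For $1\le i\le\lfloor D/2\rfloor$, let $\Gamma_i$ be independent standard Gaussian $\nu\times\nu$ matrices. For $\xi\in Y$, let $T(\xi)\in SO(D)$ rotate the $i$-th coordinate plane by the angle $n^2L\,\xi^T\Gamma_i\xi$. Let $O_1,O_2\in SO(D)$ be Haar distributed, independent of each other and of the $\Gamma_i$, and put
\[
A(\xi)=O_1T(\xi)O_2,\qquad\widetilde\Delta(\xi)=A(\xi)\Delta(\xi).
\]
As $A$ is even, $\widetilde\Delta$ is an odd family of $D$-simplices. With probability at least $\frac12$ we have $\|\Gamma_i\|\le n^2$ for all $i$. Since $Y$ lies in the ball of radius $L+3$, on this event $\widetilde\Delta$ is $n^{C_1}$-Lipschitz for an absolute constant $C_1$.

Fix $\xi,\xi'\in Y$ with $|\xi+\xi'|\ge\frac14$, and fix $p\in\Delta(\xi)$ and $p'\in\Delta(\xi')$. The cosine of the difference of the $i$-th angles has mean
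\[
\kappa=\exp\left(-\tfrac12n^4L^2\|\xi\xi^T-\xi'\xi'^T\|_{\mathrm{HS}}^2\right)\in[0,1].
\]
We claim that $\kappa\ip p{p'}\ge-2/n$. If $|\xi-\xi'|\le1/(nL)$, then $\ip p{p'}\ge-1/D-1/n$. Otherwise $\kappa\le e^{-n^2/64}$, because
\[
\|\xi\xi^T-\xi'\xi'^T\|_{\mathrm{HS}}^2\ge\tfrac12|\xi-\xi'|^2|\xi+\xi'|^2.
\]

By Hoeffding's inequality, $\bar\kappa=\frac1D\operatorname{tr}(T(\xi)^TT(\xi'))$ is within $\mu/8$ of $\kappa$, except with probability $2e^{-c\mu^2D}$. Given the $\Gamma_i$, the product $\ip{A(\xi)p}{A(\xi')p'}$ is a $2$-Lipschitz function of $O_2$ with mean $\bar\kappa\ip p{p'}$. So, for large $n$,
\[
\Pr\big(\ip{A(\xi)p}{A(\xi')p'}<-\mu/2\big)\le4e^{-c\mu^2D}.
\]
Also, \eqref{proj} applies to $A(\xi)p$.

The set $Y$ contains an $n^{-C_1-1}$-net with at most $e^{Ck\log n}$ points. Take a union bound over the pairs of net points as above and their vertices, and over all vertices at net points for \eqref{proj}. If $k\le cn/\log n$ with $c$ small, there is an outcome at which $\widetilde\Delta$ is $n^{C_1}$-Lipschitz and none of these failures occurs.

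If $\xi=(v,z)$ and $\xi'=(v',z')$ in $Y$ satisfy $\ip v{v'}\ge-\frac34$, then $|\xi+\xi'|\ge\frac13$. So the nearest net points satisfy the hypothesis above, and (I1) follows by the Lipschitz bound. So does (I2).

Thus $(G,\widetilde\Delta)$ is a $(\mu,m)$-incoherent $n^C$-system of $D$-simplices with $t\le Ck$ equations. For small $c$, Theorem \ref{thmtransfer} gives $2\dgh(\Sp^n,\Sp^{n+k})\le\arccos(-1/D)=\zeta_n$. The reverse inequality is \eqref{lower}.
\end{proof}

\subsection{The Vietoris-Rips lower bound}

Let $\mathcal F_n$ be the space of $D$-simplices, with the involution $\Delta\mapsto-\Delta$. By \cite[Theorem A]{LMW2}, for $N>n$ we have $c_{n,N}=\zeta_n$ if and only if there is a continuous odd map from $\Sp^N$ to the join $\Sp^n*\mathcal F_n$.

\begin{proof}[Proof of Theorem \ref{coindex}]
Take the system of Proposition \ref{full}. Write the points of $\Sp^{n+k}$ as $x=(z,u,w)\in\R^t\times\R^{D-t}\times\R^k$, and define
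\[
F(x)=\big(|w|\,G(w/|w|,z/|w|),\,u\big)\in V,\qquad\lambda(x)=\max(0,1-|F(x)|/|w|).
\]
When $w=0$, put $F(x)=(z,u)$ and $\lambda(x)=0$. Since $|F(x)-(z,u)|\le L|w|$, both functions are continuous. Also, $F$ is odd and $\lambda$ is even.

If $\lambda(x)<1$, then $F(x)\ne0$. On the closure of $\{\lambda>0\}$ we have $w\neq0$ and $(w/|w|,z/|w|)\in Y$. So the formula
\[
x\longmapsto(1-\lambda(x))\frac{F(x)}{|F(x)|}+\lambda(x)\,\Delta(w/|w|,z/|w|),
\]
read in join coordinates, defines a continuous odd map $\Sp^{n+k}\to\Sp^n*\mathcal F_n$.
\end{proof}

\begin{remark}\label{height}
The linear range cannot be improved beyond the constant, as the Stiefel-Whitney method of \cite[Section 5]{LMW2} shows. Let $w_1$ be the class of the double cover $\mathcal F_n\to\mathcal F_n/\pm$. The vertices form an $(n+2)$-sheeted cover of $\mathcal F_n/\pm$, whose reduced permutation bundle is the sum of $n+1$ copies of the line bundle with class $w_1$.

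If $n+2$ is not a power of two, a Sylow $2$-subgroup of $S_{n+2}$ is intransitive. The bundle then has a nowhere zero section over a cover of odd degree, so $w_1^{n+1}=0$. By \cite{LMW2}, $c_{n,n+k}=\zeta_n$ forces $w_1^{k-1}\neq0$, and hence $k\le n+1$ for such $n$.
\end{remark}

\appendix
\section{Probabilistic lemmas used in Section \ref{secexact}}\label{app}

Both lemmas are standard in nature. We include proofs for completeness.

\begin{lemma}\label{spread}
There is $\epsilon_0\in(0,1)$ such that, for large $D$, some $O\in O(D)$ satisfies $\|P_EOP_{E'}\|\le\frac12$ for all coordinate subspaces $E,E'$ of dimension at most $\epsilon_0D$.
\end{lemma}

\begin{proof}
It suffices to consider dimension $s=\lfloor\epsilon_0D\rfloor$. The norm is at most twice the maximum of $\ip a{Oa'}$ over $\frac14$-nets of the unit spheres of $E$ and $E'$, and these nets have at most $9^s$ points each. For a Haar distributed $O$, each such product exceeds $\frac14$ with probability at most $2e^{-cD}$. Finally, $\binom Ds^2\,81^s\cdot2e^{-cD}<1$ if $\epsilon_0$ is small.
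\end{proof}

\begin{lemma}\label{forms}
Let $n$ be large and $1\le k,t\le n$. There are linear forms $\ell_1,\dots,\ell_t$ on $\R^k$, of norm at most $6n^7$, such that whenever $|v|\ge\frac12$, fewer than $2k$ of them satisfy $|\ell_j(v)|<3$.
\end{lemma}

\begin{proof}
Let $\gamma_1,\dots,\gamma_t\in\R^k$ be independent standard Gaussian vectors. With probability at least $1-n^{-2}$, they all have norm at most $n^2$. For a unit vector $v$ we have $\Pr(|\ip{\gamma_j}v|\le s)\le s$. So the probability that some point $v$ of an $n^{-7}$-net of $\Sp^{k-1}$ has $2k$ indices with $|\ip{\gamma_j}v|\le2n^{-5}$ is at most
\[
(3n^7)^k\,n^{2k}\,(2n^{-5})^{2k}=(12/n)^k.
\]
Thus there is an outcome at which every unit vector $v$ has fewer than $2k$ indices with $|\ip{\gamma_j}v|\le n^{-5}$. Take $\ell_j=6n^5\ip{\gamma_j}{\cdot}$.
\end{proof}

\end{document}
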